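# Online Knapsack with Removal: Tight Bounds for Randomization and Advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two basic questions about online knapsack with removal. First, the optimal randomized competitive ratio is exactly 2; it was known to lie between $1+1/e$ and 2. Second, the number of advice bits needed for ratio $1+\varepsilon$ is $\varepsilon^{-1/3}$, up to logarithmic factors. This improves the known lower bound exponentially and the known upper bounds polynomially. The advice lower bound holds even when values equal sizes. The upper bound holds for arbitrary real sizes and values, and for inputs of any length.

## 1. Introduction

Items $1,2,\dots$ arrive one at a time. Item $i$ has size $s_i\in(0,1]$ and value $v_i>0$. After each arrival, the algorithm keeps a subset of its current items and the new item, of total size at most 1. Discarded items are lost, and the algorithm does not know when the input ends. It is *$\rho$-competitive* if $\mathrm{OPT}\le\rho\,\mathbb E[\mathrm{ALG}]$ on every fixed input. An input is *proportional* if $v_i=s_i$ for all $i$.

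An algorithm with $b$ *advice bits* is a family of $2^b$ deterministic algorithms, one of which is chosen by an oracle that knows the input. As usual, running time is unrestricted, and an algorithm may remember the sizes and values of discarded items.

### Previous results

Iwama and Taketomi [7] introduced the problem. For general values, no deterministic algorithm has a bounded ratio [8]. Han, Kawase and Makino [6] gave a randomized 2-competitive algorithm and a lower bound of $1+1/e\approx1.368$. These have remained the best bounds; see [5, Table 1].

Böckenhauer, Frei and Rossmanith [1] proved a lower bound of 2 for algorithms with a *single* random or advice bit. Their main theorem is that ratio $1+\varepsilon$ is achievable with an amount of advice depending only on $\varepsilon$. Their advice describes up to $\Theta(\varepsilon^{-2})$ items individually, or $\Theta(\varepsilon^{-1})$ items in the proportional case. Their lower bound is $\log_2(1/\varepsilon)-O(1)$ bits.

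### New results

Let $H_n$ be the $n$th harmonic number. The notation $\tilde O$ hides polylogarithmic factors.

**Theorem 1.** *Every randomized algorithm has competitive ratio at least $2-H_n/n$ on inputs with at most $2n$ items. Hence the optimal randomized competitive ratio is exactly 2.*

**Theorem 2.** *Every $(1+\varepsilon)$-competitive algorithm needs at least $\frac12\varepsilon^{-1/3}-2$ advice bits, even on proportional inputs.*

**Theorem 3.** *There is a $(1+\varepsilon)$-competitive algorithm for general inputs with $\tilde O(\varepsilon^{-1/3})$ advice bits.*

Iwama and Taketomi asked what can be achieved with $k$ knapsacks when items may be copied and only the best knapsack counts. As observed in [1], this is the advice problem with $k$ advice strings. Theorems 2 and 3 show that the optimal ratio is
$$1+(\log k)^{-3+o(1)},$$
for both proportional and general inputs. The previous lower bound was $1+\Omega(1/k)$.

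Two ideas in the proof of Theorem 3 come from earlier work. Restarting when the scale of the optimum changes is taken from [1]. Comparing an optimal and a greedy solution by additive combinatorics follows the proximity theorems for offline integer knapsack [2, 3, 9]. We need a version for real values whose solutions can be maintained online, and we prove it from scratch.

Throughout, $[t]=\{1,\dots,t\}$, and $s(X)$ and $v(X)$ denote sums over a set $X$.

## 2. Randomization: proof of Theorem 1

For $k\in[n]$, define two items:

- a small item $a_k$ of size $2^{k-n-2}$ and value $1/(n-k+1)$;
- a big item $b_k$ of size $1-\sum_{j<k}s(a_j)$ and value 1.

Big items have size greater than $1/2$, so at most one fits. Item $b_k$ fits together with $a_1,\dots,a_{k-1}$. Since $s(a_k)>\sum_{j<k}s(a_j)$, item $a_k$ fits with none of $b_1,\dots,b_k$.

Let $I_t$ be the input $b_1,a_1,\dots,b_t,a_t$. Packing $b_t,a_1,\dots,a_{t-1}$ gives
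$$\sum_{t=1}^n\mathrm{OPT}(I_t)\ \ge\ n+\sum_{k=1}^n\frac{n-k}{n-k+1}\ =\ 2n-H_n.$$

Fix a randomized algorithm. Let $x_k$ be the probability that it holds $a_k$ just after processing it. This probability is the same on all inputs $I_t$ with $t\ge k$. At the end of $I_t$, the algorithm holds $a_k$ with probability at most $x_k$, and it holds a big item with probability at most $1-x_t$. Therefore
$$\sum_{t=1}^n\mathbb E[\mathrm{ALG}(I_t)]\ \le\ \sum_{t=1}^n\Big(1-x_t+\sum_{k\le t}\frac{x_k}{n-k+1}\Big)\ =\ n.$$
So some $I_t$ has ratio at least $2-H_n/n$. Scaling the values shows that allowing an additive constant would not help.

The matching algorithm of [6] tosses a fair coin to choose between keeping the most valuable item and packing greedily by density. ∎

## 3. The advice lower bound: proof of Theorem 2

Fix $r\ge1$ and put $K=2r$ and $A=rK$. We scale the capacity to $C=(r+1)A+\frac12$. Values equal sizes.

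Choose $z_1,\dots,z_r\in[K]$ independently and uniformly. For a small $\delta>0$, define affine functions
$$\ell_0=0,\qquad \ell_i(z)=\ell_{i-1}(z)+\delta^i(4z_iz-2z_i^2+1).$$
Round $i\in[r]$ presents, for each $z\in[K]$, an item $(i,z)$ of size
$$A+z+e_i(z),\qquad\text{where } e_i(z)=\ell_{i-1}(z)+2\delta^iz^2.$$
Thus round $i$ depends only on $z_1,\dots,z_{i-1}$. Call $A+z$ the *weight* of item $(i,z)$, and let $S=\{(i,z_i):i\in[r]\}$.

Choose $\delta$ so small that, for every outcome, $\sum_{i,z}|e_i(z)|\le\frac14$ and $|\ell_r-\ell_i|<\delta^i$ on $[K]$ for all $i\in[r]$. Since
$$e_i(z)-\ell_i(z)=\delta^i\big(2(z-z_i)^2-1\big),$$
the number $e_i(z)-\ell_r(z)$ is negative on $S$ and positive on every other item.

The input ends with one item of size $C-s(S)>0$. Hence $\mathrm{OPT}=C$.

**Claim.** *Every feasible set other than $S$ together with the last item has size at most $C-\frac14$.*

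A set without the last item has size within $\frac14$ of an integer, so the claim holds for it. Now suppose that $S'\ne S$ fits with the last item, so $s(S')\le s(S)$. The weight of $S'$ is then at most that of $S$. If it is smaller, then $s(S')\le s(S)-\frac34$, as required.

Suppose the weights are equal. The weight of $S$ lies in $(rA,(r+1)A]$, which forces $|S'|=r$. So the two sets have the same cardinality and the same sum of $z$-coordinates, and hence the same sum of $\ell_r(z)$. But $S$ uniquely minimizes the sum of $e_i(z)-\ell_r(z)$. Thus $s(S')>s(S)$, a contradiction. This proves the claim.

At most $r$ items from the rounds fit together. So a deterministic algorithm holds at most half of round $i$ when that round ends, and its choice depends only on $z_1,\dots,z_{i-1}$. It therefore retains all of $S$ with probability at most $2^{-r}$.

Consequently, any family of fewer than $2^r$ deterministic algorithms has an input on which all its members have ratio greater than $1+1/(4C)$. We have $4C\le8(r+1)^3$. Taking $r=\lfloor\frac12\varepsilon^{-1/3}\rfloor-1$ proves the theorem; if this $r$ is less than 1, the theorem is trivial. ∎

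## 4. The advice upper bound: proof of Theorem 3

We show that some near-optimal solution is a union of few sets, each of which an online procedure can rank ahead of all other items. We then show how to retain all these sets without exceeding the capacity.

### 4.1 Normalization

Let $N$ be a sufficiently large power of two, and put
$$L=\log_2N,\qquad B=\lceil N^{1/3}L^2\rceil,\qquad \eta=N^{-2}.$$

**Proposition 4.** *There is an algorithm with $\tilde O(N^{1/3})$ advice bits that obtains value $\mathrm{OPT}-O(L^2)$ whenever $\mathrm{OPT}\le N$. It respects the capacity under any advice.*

This implies Theorem 3 as follows. Let $2^a$, with $a\in\mathbb Z$, be the least power of two that is at least OPT. Give the algorithm $a\bmod L$. After each arrival it computes the least number $M$ of the form $2^aN^j$, $j\in\mathbb Z$, that is at least the optimum of the items seen.

Whenever $M$ changes, the algorithm empties the knapsack and restarts Proposition 4 from the current item, multiplying values by $N/M$. The oracle supplies the advice for the last run. In that run $M=2^a<2\,\mathrm{OPT}$, and the earlier items have optimum at most $M/N$. The total loss is $O(L^2/N)\cdot\mathrm{OPT}$, so $N=\tilde O(1/\varepsilon)$ suffices.

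From now on assume $\mathrm{OPT}\le N$. Items of value less than 1 are *dust*. A feasible set contains at most $N$ other items. Round their values down to multiples of $1/N$, losing at most 1. A *cell* is an interval $[k,k+1)$ with $k$ an integer, and an item lies in the cell containing its value. Dust plays no role until Section 4.6.

### 4.2 Rankings

A *ranking* is an online procedure that, after each arrival, outputs a list of distinct items seen so far. It has no capacity constraint. It *leads* a set $P$ if, at every time $t$, the items of $P\cap[t]$ form an initial segment of its list. The *cost* of $P$ is the number of bits used to specify a ranking that leads it.

We use only the following three constructions, nested to constant depth.

**(R1) Prefixes.** Call a set $U$ *recognizable* if there are $O(1)$ reference items, possibly none, such that:

- each reference, as a singleton, has cost $O(L)$;
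- no member of $U$ arrives before a reference;
- membership in $U$ can be decided from the item, the references and $O(L)$ bits.

Sort $U$ by an order computable from the same data, breaking ties by arrival time. Then every prefix of $U$ has cost $O(L)$.

Indeed, use the first entry of each reference's ranking as a guess for that reference, and sort accordingly. Once all references have arrived, all guesses are correct. Until then no member of $U$ has arrived, so any list will do. If a wrong guess makes a computation undefined, output the empty list.

**(R2) Filtering.** We may restrict $P$ to the items whose values lie in a given set, by filtering the list. The extra cost is that of describing the set of values.

**(R3) Pointers.** If $P$ has cost $O(L)$ and $|P|\le N^{O(1)}$, then $\{u\}$ has cost $O(L)$ for every $u\in P$.

To see this, let $k$ be the position of $u$ in the list when it arrives. An *event* is an arrival that is placed in position $k$. From time $u$ on, the first $k$ entries belong to $P$, so fewer than $|P|$ events follow $u$. Specify $k$, $|P|$, and the number of events up to $u$ modulo $|P|$. Output the item of the latest event with that residue. From time $u$ on, this item is $u$.

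Call a set *elementary* if it is a union of $O(1)$ sets of cost $O(L)$.

### 4.3 Linear programs have nearly elementary solutions

The dual multipliers below are arbitrary reals whose magnitudes cannot be encoded in bounded advice. We read their scale from two input items instead.

**Lemma 5.** *Let $U$ be recognizable. Let $w_i\in[N]$ be integer weights computable from $v_i$ and $O(L)$ bits. For $\alpha\in\mathbb R$ and $\beta\ge0$, put*
$$c_i=s_i-\beta v_i-\alpha w_i.$$
*Suppose $x\in[0,1]^U$ has $w\cdot x\le N^2$, with $x_i=1$ when $c_i<0$ and $x_i=0$ when $c_i>0$. Then there is $x'\in[0,1]^U$ such that:*

1. *$w\cdot x'=w\cdot x$ and $v\cdot x'\ge v\cdot x$, with equality if $\beta>0$;*
2. *$x'_i=1$ when $c_i<-\eta\beta$, and $x'_i=0$ when $c_i>\eta\beta$;*
3. *at most three coordinates of $x'$ are fractional, and every way of rounding them gives an elementary set.*

*Proof.* Put $p_i=s_i/w_i$ and $y_i=v_i/w_i$, so that $c_i/w_i=p_i-\beta y_i-\alpha$. The numbers $y_i$ lie in $(0,N]$, and distinct ones differ by at least $\gamma=N^{-3}$.

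If $\beta=0$, sort by increasing $p$ and then by decreasing $y$, and fill up to weight $w\cdot x$. The claims follow from (R1). So assume $\beta>0$.

Within each class of equal $y$, move the weight carried by items with $c_i=0$ to the earliest such items. This preserves $w\cdot x$ and $v\cdot x$. In each class, the support of $x$ is now a prefix in the order by $p$, and only its last item can be fractional. By (R1) and (R3), every item of the support has cost $O(L)$.

All items with $p_i<\alpha$ have $x_i=1$, and they form a prefix in the order by $p$. Let $H$ be the rest of the support. If $H$ is empty, we are done. On $H$ we have $\alpha\le p_i\le\alpha+\beta N$.

Let $a$ be the first item of $H$ to arrive. Let $b$ be the first item of $H$ with $|p_b-p_a|\ge\beta\gamma/2$. Call the members of $H$ before $b$ *early*; if $b$ does not exist, all of them are early.

*Early items.* Let $y^*$ be the least $y$ and $p^*$ the greatest $p$ among early items. Their $p$-coordinates differ by less than $\beta\gamma$. Comparison with an early item having $y=y^*$ shows that every item with $y>y^*$ and $p\le p^*$ has $c_i<0$. The set
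$$F=\{p<\alpha\}\ \cup\ \{y>y^*,\ p\le p^*\}\ \cup\ \{y=y^*\}$$
contains all early items. On $F$, at most one coordinate of $x$ is fractional, and the coordinates equal to 1 form a union of three prefixes of recognizable sets. If $b$ does not exist, we are done.

*Later items.* Put $\Delta=|p_b-p_a|\in[\beta\gamma/2,\beta N]$. Specify $\beta/\Delta$ and $(p_a-\alpha)/\Delta$ to precision $N^{-5}$, using $O(L)$ bits. We have
$$c_i=(s_i-p_aw_i)+(p_a-\alpha)w_i-\beta v_i.$$
So with $a$ and $b$ as references we can compute estimates $\hat c_i$ with $|\hat c_i-c_i|\le\eta\beta/4$, and a threshold $\omega\in[\eta\beta/2,3\eta\beta/4]$.

Among the items of $U$ with $y\ne y^*$ that arrive no earlier than $b$, let
$$P=\{\hat c_i<-\omega\},\qquad Q=\{|\hat c_i|\le\omega\}.$$
Both sets are recognizable. We have $x_i=1$ on $P$ and $|c_i|\le\eta\beta$ on $Q$. The support of $x$ lies in $F\cup P\cup Q$.

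We change $x$ only on $Q\setminus F$, which ensures (2). Lay out these items in order of $y$ as consecutive segments of lengths $w_i$. Select an initial and a final stretch whose lengths total $\sum_{Q\setminus F}w_ix_i$. As length moves from the initial stretch to the final one, the value varies continuously from the minimum to the maximum possible for this weight. So some choice preserves the value of $x$. This defines $x'$ and gives (1).

At most two coordinates in $Q$ are fractional. Since $x'=1$ on $Q\cap F$, the fully selected items of $Q\setminus F$ are covered by a prefix and a suffix of $Q$ on which $x'=1$. Each fractional item extends one of these by one item, so it has cost $O(L)$ by (R3). This proves (3). ∎

### 4.4 Four additive lemmas

Let $\Sigma_m(Z)$ be the set of sums of at most $m$ terms $\pm z$ with $z\in Z$. Repetitions are allowed, and the empty sum is 0. The first lemma simulates such sums by subset sums, using the standard device of dissociated sets.

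**Lemma 6.** *Let $Z\subseteq\frac1N\mathbb Z\cap(0,N]$ and let $m$ be a positive integer. There is $E\subseteq Z$ with $|E|=O(mL)$ and the following property. If $d_i\in\Sigma_{m_i}(Z\setminus E)$ and $\sum m_i\le m$, then some $A\subseteq E$ with $|A|=O(L\sum m_i)$ has subset sums containing a translate of the set of subset sums of $(d_i)$.*

*Proof.* Remove, $m$ times in succession, a maximal subset whose subset sums are distinct. Let $E$ be the union of the removed sets. A removed set of cardinality $k$ satisfies $2^k\le kN^2+1$, so $k=O(L)$.

By maximality, each element of $Z\setminus E$ is a difference of the sums of two disjoint subsets of any one removed set. Use a different removed set for each term of each $d_i$. This gives $d_i=\sum P_i-\sum Q_i$ with all the sets $P_i,Q_i$ disjoint. Let $A$ be their union, and choose either $P_i$ or $Q_i$ for each $i$. ∎

The next lemma says that a gap in the signed sums forces a lattice.

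**Lemma 7.** *Let $Z\subseteq[V,2V)$ meet at least $B$ cells, where $V\le B^2$. Suppose $\Sigma_{300B}(Z)$ avoids $[h,2h)$ for some $1\le h\le V/2$. Then there are $a\in Z$ and a positive integer $n$ such that $g=a/n\ge2$ and every $z\in Z$ is within $g/B$ of $g\mathbb Z$.*

*Proof.* Write $\Sigma_k=\Sigma_k(Z)$. Fix $a\in Z$, and let $\|\cdot\|$ denote distance to $a\mathbb Z$. If $p\in\Sigma_k$, then $|p|\le2ak$, so $\|p\|\in\Sigma_{3k}$ and $2\|p\|\in\Sigma_{6k}$. Hence
$$\|p\|\notin[h/2,2h)\qquad\text{for all }p\in\Sigma_{50B}.$$
It follows that $\|p-p'\|<h/2$ is an equivalence relation on $\Sigma_{25B}$. Inequivalent points have distance at least $2h$ on the circle $\mathbb R/a\mathbb Z$.

Choose $Z_0\subseteq Z$ with at least $B/4$ points at mutual distance at least 1 on the circle. For example, take a point from every second occupied cell and omit the last one.

Suppose that for every $1\le i\le24B$, some $p_i\in\Sigma_i$ is inequivalent to all of $\Sigma_{i-1}$. Put $p_0=0$. The points $p_i+z$ with $3\mid i$ and $z\in Z_0$ then have mutual distance at least 1, because $p_i+z-z'\in\Sigma_{i'-1}$ whenever $i'\ge i+3$. There are more than $2B^2>a$ such points, which is impossible.

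So for some $i\le24B$, every point of $\Sigma_i$ is equivalent to a point of $\Sigma_{i-1}$. By induction on the number of terms, so is every point of $\Sigma_{25B}$. Choose representatives $r_1,\dots,r_n\in\Sigma_{24B}$ of the classes. Their separation gives $g=a/n\ge2h$. For $n=1$ this follows from $a\ge V$.

For $p\in\Sigma_B$, the points $p+r_1,\dots,p+r_n$ are pairwise inequivalent, so they again represent all classes. Summing over the classes gives $\|np\|<nh/2$. Thus $p$ is at distance less than $g/4$ from $g\mathbb Z$.

Apply this to $z,2z,\dots,Bz$, and let $d<g/4$ be the distance from $z$ to $g\mathbb Z$. If $Bd\ge g/4$, the first multiple of $d$ to reach $g/4$ lies in $[g/4,g/2)$, a contradiction. Hence $d<g/B$. ∎

**Lemma 8.** *Let $Z$ consist of at least $B$ positive integers, each at most $W$, with greatest common divisor 1. Then every integer in $[0,W]$ lies in $\Sigma_{7W/B}(Z)$.*

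*Proof.* Let $a=\max Z\ge B$. The Cayley graph of $\mathbb Z/a\mathbb Z$ generated by $\pm Z$ is connected, and its closed neighborhoods have at least $B$ vertices. Along a shortest path, every third vertex has a closed neighborhood disjoint from the others. So the diameter is at most $3a/B$.

Reach the required residue with at most $3a/B$ terms. Then correct the sum with at most $3a/B+W/a$ copies of $\pm a$. ∎

**Lemma 9.** *Let $W\ge1$. Let $(\sigma_i)_{i\in D}$ satisfy $W/4\le|\sigma_i|\le W$ and $|\sigma(D)|\le3W$, and let $\emptyset\ne A\subseteq D$.*

*(a) Suppose the subset sums of $(|\sigma_i|)_{i\in A}$ come within 1 of every point of a closed interval of length $W$. Then some $R\subseteq D$ with $|R|=O(|A|)$ has $\sigma(D)-2\le\sigma(R)\le\sigma(D)$.*

*(b) Suppose the $\sigma_i$ are integers and these subset sums include every integer of such an interval. Then some $R\subseteq D$ with $|R|=O(|A|)$ has $\sigma(R)=\sigma(D)$.*

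*Proof.* The subset sums of $\sigma$ on $A$ are a translate of those of $|\sigma|$. So they have the same property on an interval $J$ within $O(W|A|)$ of zero. Put $\tau=\sigma(D)-1$ in (a), and $\tau=\sigma(D)$ in (b).

Starting from $R_0=\emptyset$, add elements of $D\setminus A$ of the appropriate sign until $\tau-\sigma(R_0)\in J$. This takes $O(|A|)$ steps, and no step can jump over $J$. Complete $R_0$ with a subset of $A$.

If the elements of that sign run out, then $D$ has only $O(|A|)$ of them. The bound on $|\sigma(D)|$ then gives $|D|=O(|A|)$, and we take $R=D$. ∎

### 4.5 The structure theorem

**Proposition 10.** *Let $U$ be recognizable, with values in $[V,2V)$ for a power of two $V\ge1$. Let $S\subseteq U$ be feasible. There is $T\subseteq U$ with*
$$s(T)\le s(S),\qquad v(T)\ge v(S)-9,$$
*which is a union of $\tilde O(B)$ sets of total cost $\tilde O(B)$. Each item belongs to at most $\mu$ of these sets, for an absolute integer constant $\mu$.*

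*Proof.* **Step 1.** We construct:

- a set $S^*\subseteq U$ with $s(S^*)\le s(S)$ and $v(S^*)\ge v(S)-4$;
- a family of $\tilde O(B)$ *exceptional* cells;
- $O(L)$ disjoint elementary sets whose union agrees with $S^*$ outside the exceptional cells.

If $V\le B$ or $V>N^{2/3}$, then $S$ meets at most $B$ cells. Make these exceptional and take $S^*=S$. So assume $B<V\le N^{2/3}$.

We process a chain $U=U_0\supseteq U_1\supseteq\cdots$. At level $\ell$ we put $S_\ell=S\cap U_\ell$, choose weights $w_i$, and construct an elementary set $G\subseteq U_\ell$. Let $D=S_\ell\triangle G$. Put $\sigma_i=w_i$ on $S_\ell\setminus G$ and $\sigma_i=-w_i$ on $G\setminus S_\ell$.

Apply Lemma 6 with $m=1200BL$ to the set of weights occurring in $D$. Let $Z$ be the set of weights that remain after removing $E$. Make exceptional the cells of the items of $D$ with weights in $E$. Each weight will correspond to at most three cells, so this adds $\tilde O(B)$ cells. The level then ends in one of three ways.

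- **Stop.** The set $D$ meets $\tilde O(B)$ cells. Make them exceptional, output $G$, and finish.
- **Exchange.** Replace $S_\ell$ by $S'=G\triangle R$, for some $R\subseteq D$ with $|R|=\tilde O(B)$. Make the cells of $R$ exceptional, output $G$, and finish.
- **Descend.** Choose $U_{\ell+1}\subseteq U_\ell$ by an $O(L)$-bit test on values, so that it contains all items of $D$ with weights in $Z$. Output $G\setminus U_{\ell+1}$ and continue.

Outside the exceptional cells, each output agrees with the solution on the items that are not passed to the next level. Note that an exchange only adds items of $G$ and removes items outside $G$.

*Level 0.* Take $w_i=v_i$. Let $G$ be the longest prefix of $U$, in order of increasing $s_i/v_i$, with $v(G)\le v(S)$. Then $0\le\sigma(D)<2V$. If $Z$ meets fewer than $B$ cells, stop.

Otherwise, suppose first that for every power of two $h\in[1,V/2]$ there is $d_h\in\Sigma_{300B}(Z)\cap[h,2h)$. Take four copies of each $d_h$. Their subset sums span an interval of length at least $2V$. By induction, consecutive sums differ by at most 2, since $d_h<2h\le2+4(h-1)$.

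Lemmas 6 and 9(a), with $W=2V$, now give an exchange with $-2\le v(S')-v(S)\le0$. There is $\beta\ge0$ with $s_i\le\beta v_i$ on $G$ and $s_i\ge\beta v_i$ outside $G$. Hence
$$s(S')-s(S)\le\beta\big(v(S')-v(S)\big)\le0.$$

If instead some $d_h$ does not exist, Lemma 7 supplies a spacing $g$, describable with $O(L)$ bits. Descend to the items whose values are within $g/B$ of $g\mathbb Z$.

*Later levels.* We maintain a spacing $g\in[2,3V]$ such that all values in $U_\ell$ are within $g/B$ of $g\mathbb Z$. If $g>B$, then $U_\ell$ meets $O(V/g)\cdot O(g/B)=O(B)$ cells. Make them all exceptional and finish.

Otherwise, let $w_i$ be the integer nearest to $v_i/g$, and put $W=3V/g$. Then $W/4\le w_i\le W$, and each weight corresponds to at most three cells. Let $x$ solve
$$\min\ s\cdot x\quad\text{subject to}\quad w\cdot x=w(S_\ell),\quad v\cdot x\ge v(S_\ell)-3,\quad x\in[0,1]^{U_\ell}.$$
Linear programming duality supplies $\alpha$ and $\beta$ as in Lemma 5, and the value constraint is tight if $\beta>0$. Take $x'$ from that lemma and put $G=\{i:x'_i=1\}$. Then $0\le\sigma(D)\le3W$. Also $|G|\le4|S_\ell|$, so $|D|\le5N$.

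If $|Z|<B$, stop. Otherwise, if $f=\gcd Z\ge2$, descend to the items with $f\mid w_i$ and replace $g$ by $fg\le3V$. The new set is described by the first spacing and the current one. The spacing at least doubles, so there are $O(L)$ levels.

In the remaining case, $|Z|\ge B$ and $\gcd Z=1$; in particular $W\ge B$. Apply Lemma 8 to the powers of two up to $W$, and then apply Lemmas 6 and 9(b). We obtain an exchange with
$$w(S')=w(S_\ell)=w\cdot x',\qquad |R|=O(L^2W/B).$$
The indicator vector of $S'$ differs from $x'$ in at most $|R|+3$ coordinates. Since $|v_i-gw_i|\le g/B$,
$$|v(S')-v\cdot x'|\le(|R|+3)\,g/B=O(L^2V/B^2)\le1.$$
Thus $v(S')\ge v(S_\ell)-4$, and $v(S')\le v(S_\ell)-2$ if $\beta>0$. By Lemma 5, we have $c_i\le\eta\beta$ on $G$ and $c_i\ge-\eta\beta$ outside $G$. Therefore
$$s(S')-s(S_\ell)\le\beta\big(v(S')-v(S_\ell)\big)+5N\eta\beta\le0.$$

At most one exchange occurs in the whole process. This completes Step 1.

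**Step 2.** Let $X$ be the part of $S^*$ in exceptional cells. On the items of $U$ in these cells, minimize $s\cdot x$ subject to $0\le x\le1$, to $v\cdot x\ge v(X)-3$, and to
$$\sum_{i\text{ in cell }C}x_i=|\{i\in X:v_i\in C\}|\qquad\text{for each exceptional cell }C.$$
Duality gives one multiplier $\beta\ge0$ and a multiplier $\alpha_C$ for each cell. Apply Lemma 5 in each cell with $w_i=1$.

Each cell now has at most three fractional coordinates. Their sum is an integer, and their values differ by less than 1. We can round them, preserving their sum, so that the value changes by an amount in $[0,2]$. We can also do so with a change in $[-2,0]$. Choose the directions cell by cell so that the cumulative change stays in $[-2,2]$.

The resulting set $X'$ has the same number of items as $X$ in every cell. It has $v(X')\ge v(X)-5$, and $v(X')\le v(X)-1$ if $\beta>0$. Its members have $c_i\le\eta\beta$ and its nonmembers have $c_i\ge-\eta\beta$. Hence
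$$s(X')-s(X)\le-\beta+2N\eta\beta\le0.$$

Put $T=(S^*\setminus X)\cup X'$. It is the disjoint union of one elementary set per exceptional cell and the $O(L)$ outputs of Step 1 with the exceptional cells filtered out. By (R2), each such filter costs $\tilde O(B)$ bits. ∎

### 4.6 The algorithm: proof of Proposition 4

Fix an optimal solution $S$ of the rounded input. Choose it so that, among non-dust items of equal value, it takes a prefix in the order by size and then arrival. By (R1) and (R3), every non-dust item of $S$ has cost $O(L)$.

**Groups.** Divide the non-dust items into dyadic value ranges $[V,2V)$. In a range that meets $S$, let $\theta$ be the largest size of an item of $S$. At most one item of the range outside $S$ has size at most $\theta/2$, since two such items could profitably replace the item of size $\theta$.

If there is such an item $e$, split the range into values at most $v_e$ and values above $v_e$. By the choice of $S$, its items in the lower part have size at most $s_e$. Ignore all parts that do not meet $S$.

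We obtain $O(L)$ *groups* $\Gamma$, each described with $O(L)$ bits. Let $\theta_\Gamma$ be the largest size in $S\cap\Gamma$. Then every item of $\Gamma$ of size at most $\theta_\Gamma/2$ belongs to $S$. Give $\Gamma$ the *budget* $s(S\cap\Gamma)$, which is at least $\theta_\Gamma$.

**Targets.** The *anchor* $u_\Gamma$ is the first item of $S\cap\Gamma$ of size at least $\theta_\Gamma/N^4$. The advice specifies the integer $k\le 4L$ for which
$$\hat\theta_\Gamma=2^ks(u_\Gamma)\in[\theta_\Gamma,2\theta_\Gamma).$$

Let $F_\Gamma$ consist of the items of $\Gamma$ of size at most $\hat\theta_\Gamma/4$. Let $U_\Gamma$ consist of the items of $\Gamma$ that arrive no earlier than the anchor and have size in $(\hat\theta_\Gamma/4,\hat\theta_\Gamma]$. Then $U_\Gamma$ is recognizable, and
$$S\cap\Gamma=F_\Gamma\cup(S\cap U_\Gamma).$$
Apply Proposition 10 to $S\cap U_\Gamma$ to obtain $T_\Gamma$. Call the sets whose union is $T_\Gamma$ its *pieces*.

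Give the dust the budget $b_0$, the total size of the dust in $S$. Let $T_0$ be the longest prefix of the dust, in order of decreasing density, with $(1+1/N)\,s(T_0)\le b_0$. Comparison with the fractional greedy solution shows that $T_0$ loses at most 2 in value relative to the dust in $S$.

The *targets* are the items of $T_0$ and of all the sets $F_\Gamma$ and $T_\Gamma$. They respect their budgets, the budgets sum to at most 1, and their value is at least $\mathrm{OPT}-O(L)$.

**Phases.** Partition time into $O(L^2)$ intervals $I_q=(t_{q-1},t_q]$ with two properties. First, every anchor begins a phase. Second, every phase with more than one arrival satisfies
$$4\mu\,|T_\Gamma\cap I_q|\le|T_\Gamma\setminus[t_q]|\qquad\text{for all }\Gamma.\tag{1}$$

For a single group, work backward from the end. Isolate each of the last $4\mu$ items of $T_\Gamma$, and let the gaps between and after them be phases too. Thereafter, when $r$ items of $T_\Gamma$ have been covered, let the next phase cover $\lfloor r/(4\mu)\rfloor$ more, or all that remain. This gives $O(L)$ phases. Refinement preserves (1), so we take a common refinement over all groups and cut before each anchor.

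**Advice.** The algorithm is not told when phases end. It receives the groups, the numbers $k$, and the rankings for all anchors and pieces. For every phase $q$ it also receives:

- $|P\cap[t_q]|$ for each piece $P$;
- $|F_\Gamma\cap[t_q]|$ for each group;
- whether $u_\Gamma\le t_q$, in which case we call $\Gamma$ *anchored in phase $q$*;
- the dust quota $\lambda_q=\sum_{j\le q}\lfloor v(T_0\cap I_j)\rfloor$, where $\lambda_0=0$.

This is $\tilde O(N^{1/3})$ bits in total.

**The packing rule.** An item is *available* if it is in the knapsack or has just arrived. After every arrival, the algorithm builds a list $\Lambda_q$ for every phase $q$, using its current guesses for the anchors.

The first part of $\Lambda_q$ contains, in any order, the following items for each group anchored in phase $q$:

- all seen items of the group of size at most $\hat\theta_\Gamma/4$;
- for each piece $P$ of $T_\Gamma$, those among the first $|P\cap[t_q]|$ entries of its ranking that have size at most $\hat\theta_\Gamma$.

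The second part contains the following items, sorted by increasing key:

- for each unanchored group, its $|F_\Gamma\cap[t_q]|$ smallest seen items, where item $i$ has key $Ns_i$;
- the shortest prefix of the available dust, in density order, with value at least $\lambda_q$, where item $i$ has key $1/N$ times the size of the prefix ending at $i$.

In each case, if there are too few items, take them all.

The algorithm concatenates $\Lambda_1,\Lambda_2,\dots$, deletes unavailable items and later repetitions, and **keeps the longest initial segment that fits**. This is feasible under any advice.

**Invariant.** *After time $t\in I_q$, the knapsack contains all non-dust targets seen so far. It also contains dust targets of value at least*
$$\min\{\lambda_q,\ \lambda_{q-1}+v(T_0\cap I_q\cap[t])\}.$$
At $t=t_q$ this minimum equals $\lambda_q$. We prove the invariant by induction on $t$.

For $j<q$, the list $\Lambda_j$ contains only targets. Indeed, the anchors it uses have arrived, and its counts have already been reached by the sets concerned. The available dust targets have value at least $\lambda_{q-1}\ge\lambda_j$ and precede all other dust.

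The anchors used by $\Lambda_q$ have also arrived, because anchors begin phases. So $\Lambda_q$ contains every non-dust target seen so far. It also contains either all available dust targets or dust targets of value at least $\lambda_q$.

It therefore suffices to show that all seen targets fit together with the non-targets that precede the last target of $\Lambda_q$. We charge these non-targets to unused budgets.

*First part.* A piece $P$ contributes at most $|P\cap(t,t_q]|$ non-targets. So an anchored group contributes none if the phase has a single arrival. Otherwise, by (1), it contributes at most $\frac14|T_\Gamma\setminus[t_q]|$. Each has size at most $\hat\theta_\Gamma$, while every future member of $T_\Gamma$ has size greater than $\hat\theta_\Gamma/4$. Thus the group stays within its budget.

*Second part.* If this part contains no target, there is nothing to charge. Otherwise let $\kappa$ be the key of its last target. Since $\sum_\Gamma|F_\Gamma|\le N$, the preceding non-dust items in this part have total size at most $\kappa$. The preceding dust has total size at most $N\kappa$. There are two cases.

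- The last target is dust. Then no non-target dust precedes it, and $\kappa\le s(T_0)/N$. The spare dust budget covers the non-targets.
- The last target belongs to an unanchored group $\Gamma$. Every seen target of $\Gamma$ precedes its anchor, so it has size less than $\theta_\Gamma/N^4$. These targets total at most $\theta_\Gamma/N^3$, and $\kappa\le\theta_\Gamma/N^3$. Together with the non-targets they occupy at most $(N+2)\theta_\Gamma/N^3\le\theta_\Gamma$, which is within the budget of $\Gamma$.

This proves the invariant. At the end, the algorithm holds every non-dust target and has lost less than one unit of dust value per phase. Its value is at least $\mathrm{OPT}-O(L^2)$. This proves Proposition 4, and hence Theorem 3. ∎

## 5. Remaining questions

Theorems 2 and 3 leave a polylogarithmic gap, which we have not tried to optimize. Theorem 1 uses non-proportional values. For proportional inputs, the optimal randomized ratio is known only to lie between about 1.27 [4] and $10/7$ [6].
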